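\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\re}{Re}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}

\title[Isometries of the gap]{Isometries of the gap on Grassmannians of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bijections which preserve the gap between $k$-dimensional subspaces of a real or complex Banach space $X$, where $2\le k\le\dim X-2$ and $X$ is strictly convex, or smooth, or a nonatomic $L^1$-space. Each is induced by a (conjugate)linear isometry, possibly followed by taking annihilators. For $k=1$ we determine the bijections which preserve the one-sided gap on an arbitrary Banach space.
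\end{abstract}

\maketitle

\section{Introduction}
The distance between two subspaces of a Hilbert space is usually measured by the norm of the difference of their orthogonal projections. A Banach space has no such projections, but the same quantity can be written without them. For nonzero closed subspaces $M,N$ put
$$\delta(M,N):=\sup_{x\in M,\ \|x\|=1}\dist(x,N),\qquad \theta(M,N):=\max\{\delta(M,N),\delta(N,M)\}.$$
These are the \emph{one-sided gap} and the \emph{gap} of perturbation theory, see \cite[IV.\S2]{Kato}. They also quantify Birkhoff--James (BJ) orthogonality. Indeed, $x\perp y$ means that $\|x+\lambda y\|\ge\|x\|$ for all scalars $\lambda$, and for nonzero vectors this says that the one-sided gap from the line through $x$ to the line through $y$ equals~$1$.

Our subject is the maps which preserve the gap. For lines in a Hilbert space they are described by Wigner's theorem. Subspaces of a fixed finite dimension were treated by Botelho, Jamison and Moln\'ar \cite{BJM} under a restriction on the dimension of the ambient space. Geh\'er and \v Semrl \cite{GS} removed the restriction and showed that, for $k$-dimensional subspaces, every surjective preserver comes from a unitary or an antiunitary operator, except that orthocomplementation also appears when the ambient dimension is $2k$. See \cite{GS2} for infinite-dimensional subspaces and \cite{PR} for other metrics. All this work takes place in Hilbert spaces and uses orthogonal projections.

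Much less is known in Banach spaces, where the gap was designed to be used. For lines in smooth spaces of dimension at least three, BJ orthogonality alone determines the norm, by theorems of Blanco--Turn\v sek \cite{BT} and Ili\v sevi\'c--Turn\v sek \cite{IT}. Without smoothness its preservers need not come from isometries \cite[Example 3.5]{BT}. Wigner-type theorems such as \cite{IOT} concern maps on vectors and prescribe different data. For subspaces whose dimension and codimension are at least two, we know of no earlier description of the gap preservers outside Hilbert spaces.

All spaces below are Banach spaces over one field $\KK\in\{\RR,\CC\}$. We write $G_k(X)$ for the set of $k$-dimensional subspaces of $X$, and $[x]:=\KK x$. A bijection $F\colon G_k(X)\to G_l(Y)$ which preserves $\theta$ is called a \emph{gap isometry}; the triangle inequality, which $\theta$ may fail, is never needed.

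\begin{theorem}\label{thm:main}
Let $2\le k\le\dim X-2$ and $2\le l\le \dim Y-2$. Assume that $X$ is strictly convex, or smooth, or equal to $L^1(\mu)$ for a nonatomic $\sigma$-finite measure~$\mu$. A map $F\colon G_k(X)\to G_l(Y)$ is a gap isometry if and only if one of the following holds.
\begin{itemize}
\item[(i)] $k=l$, and $F(M)=UM$ for a surjective (conjugate)linear isometry $U\colon X\to Y$.
\item[(ii)] $\dim X=\dim Y=k+l$, and $F(M)=\bigcap_{\psi\in UM}\ker\psi$ for a surjective (conjugate)linear isometry $U\colon X\to Y^\ast$.
\end{itemize}
\end{theorem}

\begin{remark}
Nothing is assumed about the norm of $Y$. Thus a single Grassmannian determines $X$ among all Banach spaces, up to (conjugate)linear isometry and, in finite dimensions, duality. The theorem covers the spaces $\ell_p^n$, $\ell_p$, $L^p$ and the Schatten classes for $1<p<\infty$, as well as $L^1[0,1]$. For Hilbert spaces it gives a new proof of the theorem of Geh\'er and \v Semrl in the stated range of $k$.
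\end{remark}

Lines need a separate argument. Here we work with the one-sided gap, and no hypothesis on the norm is required.

\begin{theorem}\label{thm:lines}
Let $X,Y$ be Banach spaces of dimension at least two. A bijection $F\colon G_1(X)\to G_1(Y)$ preserves $\delta$ if and only if $F[x]=[Ux]$ for a surjective (conjugate)linear isometry $U\colon X\to Y$.
\end{theorem}

\begin{remark}
In a Hilbert space $1-\delta^2$ is the transition probability, so this is Wigner's theorem. For smooth spaces of dimension at least three it follows from \cite{IT}; the new content is the nonsmooth case and dimension two.
\end{remark}

The guiding idea comes from Kuzma and Stefanovi\'c \cite{KS}, who classified the BJ isomorphisms of $M_n(\CC)$. They exploit the fact that the operator norm, although far from smooth, encodes the rank-one matrices: the matrices to which a smooth element is orthogonal form the kernel of a rank-one functional. Once rank one is recognized, rows and columns are preserved, and projective geometry produces the isometry. We run this scheme in the tangent spaces of the Grassmannian, which are spaces of operators with the operator norm. Three further ingredients are needed. First, a gap isometry is automatically differentiable (Section~\ref{sec:prel}). Second, the test for rank one in \cite{KS}, by relative left-symmetry, depends on the singular value decomposition; we replace it with an argument about quadrics (Section~\ref{sec:rank}). Third, the information obtained in tangent spaces has to be integrated (Section~\ref{sec:stars}). Theorem~\ref{thm:lines} is proved in Section~\ref{sec:lines} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The last section lists the cases we leave open.

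\section{Preliminaries}\label{sec:prel}
We write $B_X$ for the closed unit ball, $\ext B_X$ for its set of extreme points, and $M^\circ\subseteq X^\ast$ for the annihilator of $M$. For a unit vector $w$ let $J(w):=\{\varphi\in X^\ast;\ \|\varphi\|=\varphi(w)=1\}$. By the Hahn--Banach theorem, the \emph{outgoing neighbourhood} $w^\bot:=\{y;\ w\perp y\}$ satisfies
\begin{equation}\label{eq:james}
w^\bot=\bigcup_{\varphi\in J(w)}\ker\varphi .
\end{equation}
The same theorem gives $\delta(M,N)=\sup\{|\varphi(x)|;\ x\in B_M,\ \varphi\in B_{N^\circ}\}=\delta(N^\circ,M^\circ)$. In particular, the maps in Theorems \ref{thm:main} and \ref{thm:lines} do preserve the respective gaps, and only the converse statements need a proof.

We use the fundamental theorem of projective geometry \cite{Faure} in the following form. \emph{Let $\dim X\ge3$ and let $f\colon G_1(X)\to G_1(Y)$ be a bijection such that three lines are coplanar exactly when their images are. Then $f[x]=[Ax]$ for an additive bijection $A$ with $A(\lambda x)=\tau(\lambda)Ax$, where $\tau$ is a field automorphism of~$\KK$.}

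Fix $M\in G_k(X)$ and a closed complement $H$. Let $P$ be the projection onto $M$ along $H$, let $c:=\|P\|$, and let $E:=\cL(M,H)$ carry the operator norm. For $R,T\in E$ put
$$M_R:=\{x+Rx;\ x\in M\},\qquad \|T\|_R:=\sup_{0\ne x\in M}\frac{\dist(Tx,M_R)}{\|x+Rx\|}.$$
The isomorphisms $x\mapsto x+Rx$ and $h\mapsto h+M_R$ identify $(E,\|\cdot\|_R)$ isometrically with $\cL(M_R,X/M_R)$.

\begin{lemma}\label{lem:chart}
The norms $\|\cdot\|_R$ are equivalent to the operator norm, uniformly for $R$ in bounded sets. For $R,S,T\in E$ and $\kappa:=c(\|S-R\|+\|T-R\|)$ we have
\begin{equation}\label{eq:chart}
e^{-\kappa}\|S-T\|_R\le\theta(M_S,M_T)\le e^{\kappa}\|S-T\|_R .
\end{equation}
If $N\in G_k(X)$ and $(2+2c)\theta(M,N)\le1$, then $N=M_S$ with $\|S\|\le(2+2c)\theta(M,N)$.
\end{lemma}
\begin{proof}
The operator $I+(S-R)P$ fixes $H$ pointwise, sends $x+Rx$ to $x+Sx$, and has inverse $I+(R-S)P$. Both operators have norm at most $e^{c\|S-R\|}$. So replacing $R$ by $S$ changes $\|x+Rx\|$ and $\dist(h,M_R)$, $h\in H$, by at most this factor. Since $\|h\|/(1+c)\le\dist(h,M)\le\|h\|$, the first claim follows. Also, $x+Sx\equiv(S-T)x$ modulo $M_T$, so
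\begin{equation}\label{eq:delta}
\delta(M_S,M_T)=\sup_{0\ne x\in M}\frac{\dist((S-T)x,M_T)}{\|x+Sx\|},
\end{equation}
which gives \eqref{eq:chart}. Finally, $y\in N$ satisfies $\|y-Py\|\le(1+c)\theta(M,N)\|y\|\le\frac12\|y\|$. Hence $P|_N$ is a bijection onto $M$, and $S(Py):=y-Py$ has the required norm.
\end{proof}

The maps $S\mapsto M_S$ are the standard charts of the Banach manifold $G_k(X)$. By Lemma~\ref{lem:chart}, the sets $\{N;\ \theta(M,N)<\varepsilon\}$ form a neighbourhood base at $M$, so gap isometries are homeomorphisms. Moving the base point from $M$ to $M_R$ changes the chart by an affine map. Changing the complement, with new projection $P_1$, replaces $S$ by $(I-P_1)S(I+P_1S)^{-1}$. Consequently the above identification of the tangent space at $M_R$ with $\cL(M_R,X/M_R)$ does not depend on the chart. Any two members of $G_k(X)$ lie in a common finite-dimensional subspace, so $G_k(X)$ is connected. For the same reason each \emph{star}
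$$\cS_x:=\{M\in G_k(X);\ x\in M\},\qquad x\neq0,$$
is connected.

The next lemma is a quantitative form of the reflection proof of the Mazur--Ulam theorem \cite{Vaisala}. Estimates of this kind go back to John \cite{John} and Gevirtz \cite{Gevirtz}.

\begin{lemma}\label{lem:mid}
Let $0<\varepsilon\le\frac12$ and let $g\colon\Omega\to\Omega'$ be a bijection between subsets of normed spaces such that $g$ and $g^{-1}$ are $e^\varepsilon$-Lipschitz. Let $a,b\in\Omega$ and $r:=\|a-b\|$. If $\Omega$ and $\Omega'$ contain the balls of radius $2r$ about $a$ and $g(a)$, respectively, then
$$D:=\bigl\|g(\tfrac{a+b}2)-\tfrac{g(a)+g(b)}2\bigr\|\le11\varepsilon r.$$
\end{lemma}
\begin{proof}
Let $\rho$ and $\rho'$ be the point reflections in $z:=\frac{a+b}2$ and in $\frac{g(a)+g(b)}2$. Choose $n\ge1$ with $\frac12<2^n\varepsilon\le1$ and form the words
$$h_1:=\rho g^{-1}\rho' g,\qquad h_{j+1}:=\rho h_j^{-1}\rho h_j\quad(1\le j<n).$$
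The word $h_j$ fixes $a$ and $b$ and contains $2^j$ letters $g^{\pm1}$. Each letter maps one of the pairs $\{a,b\}$, $\{g(a),g(b)\}$ onto one of them. So, while $h_j$ is being evaluated at $z$, every intermediate point is within $er/2<2r$ of both members of the current pair. In particular $h_jz$ is defined. Now $\|h_1z-z\|\ge e^{-\varepsilon}\|\rho'g(z)-g(z)\|=2e^{-\varepsilon}D$, and
$$\|h_{j+1}z-z\|=\|h_j^{-1}\rho h_jz-h_j^{-1}h_jz\|\ge 2e^{-2^j\varepsilon}\|h_jz-z\|.$$
Therefore $2^ne^{-1}D\le\|h_nz-z\|\le\|h_nz-a\|+\|a-z\|\le(e+1)r/2$, and so $D\le e(e+1)\varepsilon r$.
\end{proof}

\begin{proposition}\label{prop:C1}
Let $X,Y$ be arbitrary Banach spaces and let $F\colon G_k(X)\to G_l(Y)$ be a gap isometry. Then $F$ is a $C^1$-diffeomorphism of real Banach manifolds, and each derivative
$$dF_M\colon\cL(M,X/M)\to\cL(F(M),Y/F(M))$$
is a surjective real-linear isometry.
\end{proposition}
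\begin{proof}
Take charts at $M$ and $M':=F(M)$, with $E':=\cL(M',H')$, and write $F(M_S)=M'_{g(S)}$. Then $g$ is a homeomorphism between neighbourhoods of $0$, and it is bi-Lipschitz near $0$ by \eqref{eq:chart}. Below, $R,R_1$ range over a small neighbourhood of $0$, and $C$ denotes constants which do not depend on them. Applying \eqref{eq:chart} in both spaces we get, for small $\rho>0$ and $S,T$ within $\rho$ of $R$,
\begin{equation}\label{eq:almost}
e^{-C\rho}\|S-T\|_R\le\|g(S)-g(T)\|_{g(R)}\le e^{C\rho}\|S-T\|_R.
\end{equation}
For small $T$ use Lemma~\ref{lem:mid} with the norms $\|\cdot\|_R$ and $\|\cdot\|_{g(R)}$, with $a,b=R\pm T$, and with $\Omega$ the ball of radius $\rho=C_1\|T\|$ about $R$. Since $g^{-1}$ is Lipschitz near $0$, its hypotheses hold for a sufficiently large constant $C_1$. We obtain
\begin{equation}\label{eq:second}
\|g(R+T)+g(R-T)-2g(R)\|\le C\|T\|^2 .
\end{equation}
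By \eqref{eq:second} with centre $R+2^{-n-1}T$, the $n$th and $(n+1)$st terms of the sequence $2^n(g(R+2^{-n}T)-g(R))$ differ by at most $C2^{-n}\|T\|^2$ as soon as $2^{-n}T$ is small. So the sequence has a limit $D_RT$ for every $T\in E$, and for small $T$,
\begin{equation}\label{eq:taylor}
\|g(R+T)-g(R)-D_RT\|\le C\|T\|^2 .
\end{equation}
Passing to the limit in \eqref{eq:second} shows that $D_RS+D_RT=2D_R(\frac{S+T}2)$, and $D_R0=0$, so $D_R$ is additive. By \eqref{eq:almost}, $\|D_RT\|_{g(R)}=\|T\|_R$. Hence $D_R$ is a real-linear isometry, and it is the Fr\'echet derivative of $g$ at $R$.

Let $\|T\|=\|R-R_1\|$. The pairs $R+T,\,R_1$ and $R_1+T,\,R$ have the same midpoint, so \eqref{eq:second} and \eqref{eq:taylor} give $\|(D_R-D_{R_1})T\|\le C\|T\|^2$. Thus $\|D_R-D_{R_1}\|\le C\|R-R_1\|$ and $g$ is $C^1$. The same applies to $g^{-1}$, so $D_R$ is surjective by the chain rule.
\end{proof}

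\section{Rank-one functionals and the operator norm}\label{sec:rank}
Let $M$ be finite-dimensional and let $Z$ be a Banach space. The dual of $\cL(M,Z)$ is the algebraic tensor product $M\otimes Z^\ast$, with $\langle x\otimes\varphi,T\rangle:=\varphi(Tx)$. By Ruess--Stegall \cite{RS} for real scalars and Lima--Olsen \cite{LO} for complex scalars,
\begin{equation}\label{eq:ext}
\ext B_{\cL(M,Z)^\ast}=\{x\otimes\varphi;\ x\in\ext B_M,\ \varphi\in\ext B_{Z^\ast}\}.
\end{equation}
In particular, the outgoing neighbourhood of a smooth operator has the form $\{T;\ \varphi(Tx)=0\}$, just as for matrices in \cite[Section 2]{KS}. In contrast with matrices, only some of the rank-one functionals need occur in \eqref{eq:ext}. Having rank one is, however, a quadratic condition, and this suggests the following notion.

\begin{definition}
A Banach space $Z$ is \emph{quadric-free} if, for every finite-dimensional subspace $Z_0\subseteq Z$, no nonzero real quadratic form on $Z_0^\ast$ vanishes on the set $\{\varphi|_{Z_0};\ \varphi\in\ext B_{Z^\ast}\}$. A subspace $M\in G_k(X)$ is \emph{regular} if $M^\ast$ and $X/M$ are quadric-free.
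\end{definition}

\begin{lemma}\label{lem:quadric}
Strictly convex spaces and smooth spaces are quadric-free.
\end{lemma}
\begin{proof}
Let $B$ be the unit ball of $Z_0^\ast$. By the Krein--Milman theorem, each extreme point of $B$ extends to an extreme point of $B_{Z^\ast}$. So it suffices to show that a nonzero real quadratic form $q(u)=b(u,u)$, with $b$ symmetric and bilinear, cannot vanish on $\ext B$. If $Z$ is smooth, then $B$ is strictly convex and this is clear.

Let $Z$ be strictly convex, so that $B$ is smooth, and suppose that $q$ vanishes on $\ext B$. Give $Z_0^\ast$ a real inner product $(\cdot\,,\cdot)$ with norm $|\cdot|$. Choose $e\ne0$ perpendicular to the proper subspace $\{u;\ b(u,\cdot)=0\}$. Let $a:=-te$ and let $p$ be a point of $B$ farthest from $a$ in the norm $|\cdot|$. Then $p\in\ext B$. It maximizes $|u|^2+2t(u,e)$ over $B$, so for large $t$ we have $(p,e)>0$, and therefore $b(p,\cdot)\ne0$.

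For $u\in B$ the inequality $|u-a|\le|p-a|$ reads $|u-p|^2\le2(p-u,p-a)$. If $u\in\ext B$, then $0=q(u)=2b(p,u-p)+q(u-p)$. Hence there is $C>0$ with
$$|b(p,u-p)|\le C\,(p-u,p-a)$$
for all $u\in\ext B$, and so, by convexity, for all $u\in B$. This means that the two distinct functionals $(\cdot\,,p-a)\pm C^{-1}b(p,\cdot)$ attain their maximum over $B$ at $p$. As $b(p,p)=0$, both maxima equal $(p,p-a)=\max_{u\in B}(u,p-a)>0$. This contradicts the smoothness of $B$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $X$ is as in Theorem~\ref{thm:main}, then the regular subspaces are dense in $G_k(X)$.
\end{lemma}
\begin{proof}
Every coset of a finite-dimensional subspace $M$ contains an element of least norm. It follows that strict convexity and smoothness each pass from $X$ to $X/M$. They also pass to $M$, and then $M^\ast$ is smooth or strictly convex, respectively. In these two cases every $M$ is regular by Lemma~\ref{lem:quadric}.

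Let $X=L^1(\mu)$. We first show that $X/M$ is always quadric-free. Let $g_1,\dots,g_r$ span the preimage in $X$ of a finite-dimensional $Z_0\subseteq X/M$. Write $\varphi\in B_{M^\circ}\subseteq L^\infty(\mu)$ as $\varphi=(2\lambda-1)u$ with $|u|=1$ and $0\le\lambda\le1$. Lyapunov's convexity theorem gives a measurable set $\Delta$ with $\int\lambda ug_j\,d\mu=\int_\Delta ug_j\,d\mu$ for all $j$. The function $(2\chi_\Delta-1)u$ is unimodular and agrees with $\varphi$ on every $g_j$, so it is an extreme point of $B_{M^\circ}$. Thus the restrictions of extreme points fill all of $B_{Z_0^\ast}$, which proves the claim.

Now let $f_1,\dots,f_k$ be a basis of $M$. Choose a set $\Delta$ of finite positive measure on which all $\int_\Delta|f_j|\,d\mu$ are small. Let $\gamma_1,\dots,\gamma_k$ be independent standard $\KK$-valued Gaussian variables on $\Delta$ with the normalized measure, extended by zero. For small $t>0$ the functions $(1-\chi_\Delta)f_j+t\gamma_j$ span a subspace close to $M$. In these coordinates its norm is the sum of a seminorm and a Euclidean norm. So this subspace is strictly convex, and it is regular by Lemma~\ref{lem:quadric}.
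\end{proof}

To a real-linear isomorphism $L\colon\cL(M,Z)\to\cL(M',Z')$ we associate the real-linear isomorphism $\Lambda\colon M\otimes Z^\ast\to M'\otimes Z'^\ast$ defined by
\begin{equation}\label{eq:Lambda}
\re\langle\Lambda\xi,LT\rangle=\re\langle\xi,T\rangle .
\end{equation}
The next lemma is related to the description of isometries of injective tensor products by Jarosz \cite{Jarosz}, who assumes strict convexity of certain duals.

\begin{lemma}\label{lem:simple}
Let $M,M'$ be finite-dimensional and let $M^\ast$ and $Z$ be quadric-free. If $L$ is a surjective real-linear isometry, then $\Lambda$ maps simple tensors to simple tensors.
\end{lemma}
\begin{proof}
A tensor $\xi'\in M'\otimes Z'^\ast$ is simple if and only if every minor
$$\det\bigl(\langle\xi',T_{ij}\rangle\bigr)_{i,j=1}^2,\qquad T_{ij}:=f_i(\cdot)z_j,\quad f_i\in M'^\ast,\ z_j\in Z',$$
vanishes. Fix one minor and let $m(x,\varphi)$ be its value at $\Lambda(x\otimes\varphi)$. By \eqref{eq:Lambda}, the real part of $\langle\Lambda(x\otimes\varphi),T_{ij}\rangle$ is $\re\varphi((L^{-1}T_{ij})x)$. In the complex case its imaginary part is $-\re\varphi((L^{-1}(\mathrm{i}T_{ij}))x)$. The ranges of the finitely many operators which occur here span a finite-dimensional subspace $Z_0\subseteq Z$. So the real and imaginary parts of $m$ are real quadratic forms in $x$ for fixed $\varphi$, and real quadratic forms in $\varphi|_{Z_0}$ for fixed $x$.

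Since $\Lambda$ is a surjective isometry, it preserves extreme points. By \eqref{eq:ext}, $m$ vanishes on $\ext B_M\times\ext B_{Z^\ast}$. As $M^\ast$ is quadric-free, $m$ vanishes on $M\times\ext B_{Z^\ast}$. As $Z$ is quadric-free, it vanishes everywhere.
\end{proof}

In a tensor product $V\otimes W$ we call $v\otimes W$ a \emph{row} and $V\otimes w$ a \emph{column} ($v,w\ne0$). The following fact belongs to the theory of additive rank-one preservers \cite{OS,Kuzma}; we prove the version we need.

\begin{lemma}\label{lem:tensor}
Let $V,W,V',W'$ be vector spaces over $\KK$ of dimension at least two. If a real-linear bijection $\Lambda\colon V\otimes W\to V'\otimes W'$ maps simple tensors to simple tensors, then either
$$\Lambda(v\otimes w)=Av\otimes Bw\quad(\text{$\Lambda$ is \emph{straight}})\qquad\text{or}\qquad\Lambda(v\otimes w)=Bw\otimes Av\quad(\text{$\Lambda$ is \emph{flipped}}),$$
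where $A,B$ are bijections, both linear or both conjugate-linear.
\end{lemma}
\begin{proof}
Two nonzero simple tensors with a simple sum share a row or a column. Hence an additive group of simple tensors lies in a row or in a column, and this applies to the image of each row and each column.

Suppose that $v\otimes W$ and $V\otimes w$ are both mapped into rows. They intersect, so they go into the same row $\mathcal R$. Let $v_1\notin[v]$, $w_1\notin[w]$, and let $a,b,c,d$ be the images of $v\otimes w$, $v\otimes w_1$, $v_1\otimes w$, $v_1\otimes w_1$. The tensors $b$, $c$, $a+b+c$ lie in $\mathcal R$ and are independent over $\RR$, and each of them has a simple sum with $d$. If $d\notin\mathcal R$, then all three lie in the column of $d$. This is impossible, because a row and a column meet in a space of real dimension at most two. So $d\in\mathcal R$. Thus the range of $\Lambda$ lies in $\mathcal R$, contrary to surjectivity. Likewise, a row and a column cannot both be mapped into columns. After flipping the factors of the target if necessary, we conclude that all rows go into rows and all columns into columns.

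Write $\Lambda(v\otimes w)=A_wv\otimes\beta_w$ for $w\ne0$, with $A_w$ real-linear and injective. Fix $w_0$ and put $A:=A_{w_0}$. Since rows go into rows, $A_wv=c_w(v)Av$ for some scalars $c_w(v)$, and by surjectivity the range of $A$ spans $V'$. If $Av$ and $Av_1$ are independent over $\KK$, additivity gives $c_w(v)=c_w(v+v_1)=c_w(v_1)$. As $\dim V'\ge2$, $c_w$ is constant on $V\setminus\{0\}$. Therefore $\Lambda(v\otimes w)=Av\otimes Bw$, with $B$ real-linear and injective. In the complex case, $A(\mathrm iv)\otimes Bw=Av\otimes B(\mathrm iw)$ yields $A(\mathrm iv)=\omega Av$ and $B(\mathrm iw)=\omega Bw$ for one constant $\omega$, and $\omega^2=-1$. So the ranges of $A$ and $B$ are $\KK$-subspaces, and both maps are onto because $\Lambda$ is.
\end{proof}

\section{Gap isometries on \texorpdfstring{$G_k(X)$, $k\ge2$}{higher Grassmannians}}\label{sec:stars}
In this section $2\le k\le\dim X-2$, $2\le l\le\dim Y-2$, and $F\colon G_k(X)\to G_l(Y)$ is a gap isometry. We call $F$ straight or flipped at $M$ if the map associated with $dF_M$ by \eqref{eq:Lambda} has that form.

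\begin{lemma}\label{lem:type}
If the regular subspaces are dense in $G_k(X)$, then $F$ is straight at every point or flipped at every point.
\end{lemma}
\begin{proof}
Work in charts as in Proposition~\ref{prop:C1}, and let $\Lambda_R\colon M\otimes H^\ast\to M'\otimes H'^\ast$ be associated with $D_R$. It depends continuously on $R$. By Lemma~\ref{lem:simple}, it maps simple tensors to simple tensors whenever $M_R$ is regular. Such $R$ are dense and the simple tensors form a closed set, so this holds for all $R$ near $0$. By Lemma~\ref{lem:tensor}, each $\Lambda_R$ is straight or flipped.

Fix $0\ne x\in M$ and independent $\varphi_1,\varphi_2\in H^\ast$. The tensors $\Lambda_R(x\otimes\varphi_1)$ and $\Lambda_R(x\otimes\varphi_2)$ share a row but no column in the straight case, and a column but no row in the flipped case. Sharing a row and sharing a column are closed conditions. Hence the type is locally constant, and $G_k(X)$ is connected.
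\end{proof}

The next proposition is an infinitesimal counterpart of Chow's theorem on adjacency \cite{Chow}. For sufficiently smooth maps in finite dimensions, rigidity of this kind is classical \cite{Ochiai}. The argument below needs only one derivative and works in any dimension.

\begin{proposition}\label{prop:star}
If $F$ is straight at every point, then for each nonzero $x\in X$ there is a nonzero $y\in Y$ with $F(\cS_x)\subseteq\cS_y$.
\end{proposition}
\begin{proof}
Let $M\in\cS_x$ and take charts at $M$ and $M'=F(M)$. In the first chart $\cS_x$ is the subspace $E_x:=\{T\in E;\ Tx=0\}$, which is the annihilator of the row $x\otimes H^\ast$. Write $\Lambda_R(x\otimes\varphi)=A_Rx\otimes B_R\varphi$. As $B_R$ is onto, \eqref{eq:Lambda} gives
\begin{equation}\label{eq:tangent}
D_R(E_x)=\{T'\in E';\ T'(A_Rx)=0\}.
\end{equation}
Extend $e_1:=A_0x$ to a basis $e_1,\dots,e_l$ of $M'$, and identify $T'\in E'$ with $(T'e_1,\pi T')$, where $\pi T':=(T'e_2,\dots,T'e_l)\in H'^{\,l-1}$. By \eqref{eq:tangent}, $\pi D_0$ is an isomorphism of $E_x$ onto $H'^{\,l-1}$. By the inverse function theorem, $g$ maps an open neighbourhood of $0$ in $E_x$ onto the graph of a $C^1$ map $K\colon\Omega\to H'$, where $\Omega$ is an open ball about $0$ in $H'^{\,l-1}$ and $K(0)=0$.

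At $u=\pi g(R)$, the graph of the derivative $dK_u$ is the space \eqref{eq:tangent}. The $e_1$-coordinate of $A_Rx$ is nonzero, since otherwise this graph would contain $H'\times\{0\}$. Hence there are scalars $\mu_j(u)\in\KK$ with
\begin{equation}\label{eq:dK}
dK_u(h_2,\dots,h_l)=\sum_{j=2}^l\mu_j(u)h_j,\qquad \mu_j(0)=0 .
\end{equation}
We claim that the $\mu_j$ are constant. Let $0\ne\eta\in H'^\ast$ and $h\in(\ker\eta)^{l-1}$. By \eqref{eq:dK}, $\eta\circ K$ has zero derivative in the direction $h$. So $\eta(K(u+h))=\eta(K(u))$ whenever $u,u+h\in\Omega$. Differentiating this identity in $u$ and using \eqref{eq:dK} again, we get $\mu_j(u+h)=\mu_j(u)$. Since $\dim H'\ge2$, there are two independent functionals $\eta_1,\eta_2\in H'^\ast$. Every small vector in $H'^{\,l-1}$ is the sum of a small vector in $(\ker\eta_1)^{l-1}$ and a small vector in $(\ker\eta_2)^{l-1}$. Thus each $\mu_j$ is locally constant, and the claim follows.

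Therefore $dK=0$ and $K=0$. In other words, $F$ maps all sufficiently small neighbourhoods of $M$ in $\cS_x$ onto neighbourhoods of $M'$ in $\cS_{e_1}$. The members of any such image intersect exactly in the line $[e_1]$. This description shows that the line $[e_1]$ is a well-defined and locally constant function of $M\in\cS_x$. It is constant because $\cS_x$ is connected.
\end{proof}

\section{Preservers of the one-sided gap on \texorpdfstring{$G_1(X)$}{the projective space}}\label{sec:lines}
For $k=1$ every tangent vector has rank at most one, so Section~\ref{sec:rank} gives no information. Instead we use the derivative to separate the hyperplanes which make up the union \eqref{eq:james}. Let $F\colon G_1(X)\to G_1(Y)$ be a bijection which preserves $\delta$, with $\dim X,\dim Y\ge2$, and write
$$s(x,y):=\delta([x],[y])=\frac{\dist(x,[y])}{\|x\|}.$$

\begin{lemma}\label{lem:hyper}
Let $w\in X$ and $w'\in F[w]$ be unit vectors. For each $\varphi\in J(w)$ there is $\psi\in J(w')$ such that $F(G_1(\ker\varphi))=G_1(\ker\psi)$.
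\end{lemma}
\begin{proof}
Choose $\varphi'\in J(w')$ and put $H:=\ker\varphi$, $H':=\ker\varphi'$. By Proposition~\ref{prop:C1} there is a real-linear isomorphism $L\colon H\to H'$ such that $F[w+tv]=[w'+tLv+o(t)]$ for $v\in H$ as $t\to0$. For $y\in w^\bot$, including $y=0$, define
$$p_y(v):=\lim_{t\downarrow0}\frac{\dist(w+tv,[y])-1}{t},\qquad v\in X .$$
This is the directional derivative of a seminorm which equals $1$ at $w$. So $p_y$ is convex, $p_y(0)=0$, and
\begin{equation}\label{eq:p}
p_y(v)\le\|v\|,\qquad p_y(v+\lambda w+\mu y)=p_y(v)+\re\lambda\quad(\lambda,\mu\in\KK).
\end{equation}
If $y,v\in H$, then $\dist(w+tv,[y])\ge\varphi(w+tv)=1$, and so $p_y(v)\ge0$. Define $p'_{y'}$ in the same way at $w'$.

Let $0\ne y\in w^\bot$ and $F[y]=[y']$. Then $w'\perp y'$. Differentiating $s(w+tv,y)=s(w'+tLv+o(t),y')$ at $t=0^+$ gives $p_y(v)-p_0(v)=p'_{y'}(Lv)-p'_0(Lv)$. Hence
\begin{equation}\label{eq:ell}
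\ell(v):=p'_0(Lv)-p_0(v)=p'_{y'}(Lv)-p_y(v),\qquad v\in H,
\end{equation}
for \emph{every} such $y$. Given distinct $u,v\in H$, take $y:=u-v\in H\subseteq w^\bot$. By \eqref{eq:p}, $p_y$ is constant on the segment from $u$ to $v$, so $\ell$ is convex on it. Thus $\ell$ is convex. The same argument for $F^{-1}$ shows that $-\ell\circ L^{-1}$ is convex. As $\ell(0)=0$, it follows that $\ell$ is real-linear.

Let $\psi$ be the $\KK$-linear functional on $Y$ with $\re\psi(\lambda w'+Lv)=\re\lambda+\ell(v)$ for $\lambda\in\KK$, $v\in H$. Then $\psi(w')=1$. For any nonzero $y\in H$, formulas \eqref{eq:p} and \eqref{eq:ell} and the inequality $p_y|_H\ge0$ give $\re\psi\le p'_{y'}$ on all of $Y$. Hence $\|\psi\|\le1$, and $\re\psi(\mu y')\le0$ for all $\mu\in\KK$. So $\psi\in J(w')$ and $\psi(y')=0$, that is, $F(G_1(\ker\varphi))\subseteq G_1(\ker\psi)$.

Apply this inclusion to $F^{-1}$ and $\psi$. It gives $\varphi_1\in J(w)$ with $F^{-1}(G_1(\ker\psi))\subseteq G_1(\ker\varphi_1)$. Then $\ker\varphi\subseteq\ker\varphi_1$, so these hyperplanes coincide and both inclusions are equalities.
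\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $V\subseteq X$ be a plane and $z\notin V$. Subtract from $z$ a nearest point of $V$ and normalize, to obtain a unit vector $w$ with $\dist(w,V)=1$. Some $\varphi\in J(w)$ vanishes on $V$, and then $\varphi(z)\neq0$. So $V$ is an intersection of hyperplanes to which Lemma~\ref{lem:hyper} applies. Therefore $F$ maps $G_1(V)$ onto the set of all lines in some subspace of $Y$. The same is true for $F^{-1}$. It follows that $F$ preserves coplanarity in both directions.

Let $e_1,e_2$ be a basis of a plane $V$. Choose a basis $e_1',e_2'$ of the corresponding plane in $Y$ such that $F$ sends $[e_1],[e_2],[e_1+e_2]$ to $[e_1'],[e_2'],[e_1'+e_2']$. Then $F[\lambda e_1+e_2]=[\sigma(\lambda)e_1'+e_2']$ for a bijection $\sigma$ of $\KK$ which fixes $0$ and $1$. For fixed nonzero $y\in V$, the seminorm $\dist(\cdot,[y])$ on $V$ is a positive multiple of $|\det(\cdot,y)|$. So, with $x_\lambda:=\lambda e_1+e_2$ and distinct $\lambda,\mu,\nu$,
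$$\frac{s(x_\lambda,x_\nu)\,s(x_\mu,e_1)}{s(x_\lambda,e_1)\,s(x_\mu,x_\nu)}=\frac{|\lambda-\nu|}{|\mu-\nu|}.$$
Hence $\sigma$ preserves these ratios. It is therefore an isometry of $\KK$ fixing $0$ and $1$, that is, the identity or the conjugation.

If $\dim X=2$, this shows that $F[x]=[Ax]$ for a (conjugate)linear bijection $A$. If $\dim X\ge3$, the fundamental theorem gives $F[x]=[Ax]$ with $A$ a $\tau$-semilinear bijection, and the choice $e_j'=Ae_j$ shows that $\tau=\sigma$. So $A$ is again (conjugate)linear.

Finally, let $x,y$ be independent. They have the same positive distance from $[x-y]$, so
$$\frac{\|y\|}{\|x\|}=\frac{s(x,x-y)}{s(y,x-y)}=\frac{s(Ax,Ax-Ay)}{s(Ay,Ax-Ay)}=\frac{\|Ay\|}{\|Ax\|}.$$
Thus $A$ is a scalar multiple of an isometry.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a gap isometry. By Lemmas \ref{lem:dense} and \ref{lem:type}, it is straight everywhere or flipped everywhere. In Steps 1--3 we assume that it is straight.

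{\bf Step 1}. \textit{There is a bijection $f\colon G_1(X)\to G_1(Y)$ such that $[x]\subseteq M$ if and only if $f[x]\subseteq F(M)$.}

The inverse of a straight map is straight, so Proposition~\ref{prop:star} applies to both $F$ and $F^{-1}$. Thus $F(\cS_x)\subseteq\cS_y$ and $F^{-1}(\cS_y)\subseteq\cS_{x_1}$ for suitable $y,x_1$. The members of $\cS_x$ intersect exactly in $[x]$, so $\cS_x\subseteq\cS_{x_1}$ forces $[x_1]=[x]$. Hence $F(\cS_x)=\cS_y$, and we put $f[x]:=[y]$. The same construction for $F^{-1}$ gives the inverse of $f$.

{\bf Step 2}. \textit{There is a $\tau$-semilinear bijection $A\colon X\to Y$ with $F(M)=AM$ for all $M$. In particular $k=l$.}

Since $2\le k<\dim X$, every plane in $X$ is the intersection of the members of $G_k(X)$ which contain it, and similarly in $Y$. By Step 1, $f$ preserves coplanarity in both directions. So $f[x]=[Ax]$ by the fundamental theorem, and Step 1 gives $F(M)=AM$.

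{\bf Step 3}. \textit{$A$ is a scalar multiple of a (conjugate)linear isometry.}

Fix $M\in G_k(X)$ and $z\notin M$. For $\xi\in M^\ast$ let $\xi':=\tau\circ\xi\circ A^{-1}$, which is a linear functional on $AM$. If $t$ is rational, then $A$ maps $\{x+t\xi(x)z;\ x\in M\}$ onto $\{y+t\xi'(y)Az;\ y\in AM\}$. The gaps from these subspaces to $M$ and to $AM$, respectively, are equal. Divide them by $t$, let $t\downarrow0$, and use \eqref{eq:chart} with complements containing $z$ and $Az$. We get
$$\|\xi\|\dist(z,M)=\|\xi'\|\dist(Az,AM).$$
Replacing $\xi$ by $\lambda\xi$ shows that $|\tau(\lambda)|=|\lambda|$. So $\tau$ is continuous, and it is the identity or the conjugation. Moreover, $\|\xi'\|/\|\xi\|$ does not depend on $\xi\neq 0$, and $|\xi'(Ax)|=|\xi(x)|$. By duality, $\|Ax\|/\|x\|$ is constant on $M\setminus\{0\}$. Any two vectors lie in a common $M$, because $k\ge2$. So this ratio is constant on $X\setminus\{0\}$, and (i) holds.

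{\bf Step 4}. \textit{If $F$ is flipped, then \textup{(ii)} holds.}

Here Lemma~\ref{lem:tensor} provides (conjugate)linear bijections $(X/M)^\ast\to F(M)$ and $M\to(Y/F(M))^\ast$. Hence $\dim X=\dim Y=k+l$. The map $\alpha\colon N\mapsto N^\circ$ is a gap isometry of $G_l(Y)$ onto $G_k(Y^\ast)$. In the charts given by $Y=N\oplus H'$ and $Y^\ast=N^\circ\oplus H'^\circ$ it is $S\mapsto-S^\ast$, so it is flipped. Therefore $\alpha\circ F\colon G_k(X)\to G_k(Y^\ast)$ is straight. By Steps 1--3, $F(M)^\circ=UM$ for a surjective (conjugate)linear isometry $U\colon X\to Y^\ast$.
\end{proof}

\section{Concluding remarks}
The hypothesis on $X$ in Theorem~\ref{thm:main} was used only to know that the regular subspaces are dense, so the theorem holds for every $X$ with this property. We have not been able to decide whether it holds for all Banach spaces. The proof that derivatives are straight or flipped is local, and the following example shows that no local argument can work in general.

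\begin{example}
Let $\KK=\RR$, $M=\ell_1^2$, $H=\ell_\infty^2$, and give $X=M\oplus H$ the norm
$$\|x+h\|:=\max\{\|x\|_1,\ \|h\|_\infty+\tfrac12\|x\|_1\}.$$
Let $S=(s_{ij})$ and $T=(t_{ij})$ be $2$-by-$2$ matrices with entries in $[-\frac12,\frac12]$. Then $\|Sx\|_\infty\le\frac12\|x\|_1$, so $\|x+Sx\|=\|x\|_1$. Also $\|h-x-Tx\|\ge\|h-Tx\|_\infty+\frac12\|x\|_1\ge\|h\|_\infty$, so $\dist(h,M_T)=\|h\|_\infty$. By \eqref{eq:delta},
$$\theta(M_S,M_T)=\max_{i,j}|s_{ij}-t_{ij}|.$$
Changing the sign of a single entry is therefore a gap-preserving bijection of a neighbourhood of $M$ in $G_2(X)$. Its derivative does not preserve rank one.
\end{example}

We also leave open the description of the preservers of the symmetric gap $\theta$ on $G_1(X)$, and dually on hyperplanes. Theorem~\ref{thm:lines} does not remain true verbatim for $\theta$, since taking annihilators is a gap isometry of $G_1(\ell_3^2)$ onto $G_1(\ell_{3/2}^2)$ and these two planes are not isometric. Finally, Theorem~\ref{thm:lines} fails without surjectivity.

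\begin{example}
Let $X=\ell_2^2$ and $Y=X\oplus_\infty\KK$. Put $\gamma(x):=c\,x_1|x_2|/\|x\|$ and $\gamma(0):=0$, where $c>0$ is so small that $\gamma$ is $1$-Lipschitz. Since $\gamma(\lambda y)=\lambda\gamma(y)$, we have
$$\|(x,\gamma(x))-\lambda(y,\gamma(y))\|=\|x-\lambda y\|,\qquad x,y\in X,\ \lambda\in\KK.$$
So $[x]\mapsto[(x,\gamma(x))]$ preserves $\delta$. The images of $[(1,0)]$, $[(0,1)]$ and $[(1,1)]$ are not coplanar, and hence this map is not induced by a (conjugate)linear operator.
\end{example}

\end{document}
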